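\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Gradient Descent for Weighted Flow Time\\ Without a Potential Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Im, and Petety proved that gradient descent on the residual optimum is $(1+\eps)$-speed $O(1/\eps)$-competitive for weighted flow time whenever the residual optimum is \emph{supermodular}. They also gave two \emph{linear substitutes} conditions under which this guarantee holds for the fractional objective.

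We give short, self-contained proofs of all three theorems. The online analysis consists of one inequality, applied twice: speed times cost is at least the sum of the increases of the residual optimum at job arrivals, with equality for gradient descent. The substitutes conditions are handled by convex duality, without market equilibria. Along the way, the fractional competitive ratio drops from $1+2/\eps$ to $1+1/\eps$, and three hypotheses of the last theorem turn out to be unnecessary.
\end{abstract}

\section{Introduction}

An online scheduler must divide its resources among the jobs present without knowing which jobs will come next. For weighted flow time, it is usually compared with a slightly slower adversary \cite{KP00}. The scheduler is \emph{scalable} if, for every $\eps>0$, speed $1+\eps$ gives it a competitive ratio that depends only on $\eps$.

Chen, Im, and Petety \cite{CIP25} showed that one rule is scalable for many problems in the polytope scheduling model of \cite{IKM18}. The \emph{residual optimum} is the least cost of finishing the jobs now present, and \emph{gradient descent} (GD) lowers it as fast as possible. Their main theorem says that GD is scalable if the residual optimum is supermodular. Two further theorems replace this hypothesis by substitutes conditions on the scheduling constraints. In this paper we look for a more direct explanation of these results.

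\medskip\noindent\textbf{Roadmap.}
The rest of this section describes the argument and its sources. Section~\ref{sec:prelim} defines the model, Section~\ref{sec:formal} states the theorems, and Section~\ref{sec:proofs} proves them. The proof of the main theorem is inequality~\eqref{eq:move} together with Section~\ref{sec:proof1}. Two routine facts are proved in the appendix.

\subsection{Informal Description of the Results}

\begin{enumerate}
\item \textbf{One Inequality Replaces the Potential Function.}
We evaluate the residual optimum only when a job arrives. We take no time derivatives and need no case for job completions. The same inequality serves the integral and the fractional objective.

\item \textbf{Duality Replaces the Market.}
Each substitutes condition makes the support function of the polytope submodular. The conjugate of the fractional residual optimum is an integral of translates of this function, and supermodularity follows in one calculation.
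\end{enumerate}

Table~\ref{tab} compares the ingredients. We do not revisit the applications in \cite{CIP25} or their polynomial-time implementation.

\begin{table}[h]
\centering\small
\begin{tabularx}{\textwidth}{|l|X|p{3.7cm}|}
\hline
Result & Proof in \cite{CIP25} & Proof here\\ \hline\hline
Theorem~\ref{thm:main} & Potential function, two-sided derivative computation, analysis of discrete and continuous changes & Lemma~\ref{lem:main}, used twice\\ \hline
Theorem~\ref{thm:rate} & Second potential analysis, market with an agent per time step and a limit, closure of substitutes under aggregation & The same lemma and one conjugate function\\ \hline
Theorem~\ref{thm:resource} & Equilibrium prices, t\^atonnement, uniqueness of demands, separate treatment of zero prices & One Lagrangian dual\\ \hline
\end{tabularx}
\caption{Ingredients of the proofs of Theorems 3.2, 3.3, and 3.4 of \cite{CIP25}, in this order.}
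\label{tab}
\end{table}

\subsection{Overview of the Approach}

Consider one machine and unit weights, where GD is Shortest Remaining Processing Time. If the remaining sizes are $x_k$, a new job of size $p$ raises the residual optimum by $p+\sum_k\min\{p,x_k\}$. Call this the job's \emph{charge}. It grows when more jobs are present, which is what supermodularity means.

A schedule of speed $s$ costs at least $1/s$ times the sum of its charges, and GD costs exactly that. Now run GD and the adversary side by side, on separate copies of the jobs. The result is a single schedule of speed $s+1$. Every job arrives in it twice, and each time it meets at least the jobs it met under GD. The charges therefore at least double, while the speed grows by a factor less than two if $s>1$. The adversary's cost has to cover the difference.

\subsection{Comparison with Previous Work}

The idea of combining the algorithm's jobs with the adversary's comes from the potential function of Chadha et al.\ \cite{CGKM09}, as abstracted in \cite{CIP25}. We keep this idea, and our final inequality for Theorem~\ref{thm:main} is the one that the potential of \cite{CIP25} yields after integration. What we remove is the need to track anything over time. Charging each job the increase it causes on arrival is familiar from the dual fitting of Anand, Garg, and Kumar \cite{AGK12}.

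The lattice arguments are classical, and we include their proofs. Substitutes correspond to submodular profit functions \cite{AM02,MS09}, partial minimization preserves submodularity \cite{Top78}, and the conjugate of a submodular function is supermodular \cite{Mur03}. Polyhedra with submodular support functions were studied in \cite{KT03}. J\"ager, Lindermayr, and Zondervan \cite{JLZ26a} already observed that the hypothesis of Theorem~\ref{thm:rate} implies this property. They also verified it for polymatroids, generalized flows, and certain separable utilities.

The same authors \cite{JLZ26b} recently gave a nonclairvoyant $(1+\eps)$-speed $O(1/\eps^2)$-competitive algorithm for a larger class of polytopes. This gives another route to the existence claim at the end of Theorem~\ref{thm:rate}. Their algorithm is not GD, and we know of no proof of the guarantees for GD other than that of \cite{CIP25}.

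\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $e_j$ for a unit vector and $\one_S$ for the indicator vector of $S$. The symbols $\vee$, $\wedge$, and $\odot$ denote coordinatewise maximum, minimum, and product, and $x^+=x\vee 0$. A function $g$ on a product of intervals is \emph{submodular} if
\[
g(a)+g(b)\ge g(a\vee b)+g(a\wedge b)\qquad\text{for all }a,b,
\]
and \emph{supermodular} if $-g$ is submodular. By telescoping, $g$ is submodular exactly when its increments in each variable are nonincreasing in every other variable.

\subsection{Problem Definition}

The jobs $J=\{1,\dots,n\}$ arrive at times $r_1\le\dots\le r_n$. Jobs with equal arrival times are inserted one at a time. On arrival, job $j$ reveals its size $p_j>0$ and weight $w_j>0$. Its density is $\rho_j=w_j/p_j$.

The feasible processing rates form a compact, convex, downward-closed set $\cP\subseteq\R_+^J$ in which every job can have a positive rate. A schedule of \emph{speed} $s$ chooses measurable rates $z(t)\in s\cP$ and gives each job $j$ a total of $p_j$ units after time $r_j$. Its \emph{state} $x(t)$ is the vector of remaining sizes, with zeros for jobs that have not arrived. Its cost is $\int_0^\infty W(x(t))\dd t$, where
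\[
W(x)=\sum_{j:\,x_j>0}w_j\quad\text{(integral flow time)}
\qquad\text{or}\qquad
W(x)=\rho\cdot x\quad\text{(fractional flow time)}.
\]
An online algorithm is \emph{$s$-speed $c$-competitive} if its cost at speed $s$ is at most $c$ times the optimal cost at speed $1$. The following conversion is standard \cite{CGKM09,IMP11} and is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:convert}
An $s$-speed $c$-competitive algorithm for fractional flow time yields, for every $\eps>0$, a $(1+\eps)s$-speed $(1+1/\eps)c$-competitive algorithm for integral flow time.
\end{lemma}

\subsection{Linear Substitutes}

A \emph{valuation} is a continuous function $u$ on a box $\prod_k[0,L_k]$. Its \emph{demand set} at prices $q\ge0$ is $\cD(u,q)=\arg\max_x\{u(x)-q\cdot x\}$.

\begin{definition}
A valuation $u$ is \emph{linear substitutes} (LS) if, whenever $x\in\cD(u,q)$ and $q'$ is obtained by raising one price $q_j$, some $x'\in\cD(u,q')$ has $x'_k\ge x_k$ for all $k\ne j$. It is \emph{scale-monotone} if, whenever $x\in\cD(u,q)$ and $\lambda\ge1$, some $x'\in\cD(u,\lambda q)$ has $x'\le x$.
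\end{definition}

\begin{lemma}\label{lem:profit}
For $\gamma\ge0$ and $q\ge0$, let $\pi_u(\gamma,q)=\max_x\{\gamma u(x)-q\cdot x\}$. If $u$ is LS, then $\pi_u$ is submodular in $q$. If $u$ is also scale-monotone, then $\pi_u$ is submodular in $(\gamma,q)$ jointly.
\end{lemma}

\begin{proof}
By continuity we may assume $\gamma>0$. As a function of $q_k$, the profit $\pi_u$ is convex and Lipschitz, and $-x_k$ is a subgradient for every $x\in\cD(u,q/\gamma)$. So for almost every $q_k$, all demanded bundles have the same $k$th coordinate $x_k(\gamma,q)$, and
\[
\pi_u(\gamma,q+\delta e_k)-\pi_u(\gamma,q)=-\int_0^\delta x_k(\gamma,q+te_k)\dd t .
\]
By LS, raising another price does not lower $x_k$. Raising $\gamma$ scales the prices $q/\gamma$ down, so it does not lower $x_k$ if $u$ is scale-monotone. The increment above is therefore nonincreasing in the required variables.
\end{proof}

\section{Formal Description of the Results}\label{sec:formal}

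\subsection{Gradient Descent on the Residual Optimum}

For $x\in\R_+^J$, the \emph{residual optimum} $f(x)$ is the minimum cost of finishing the work $x$ at speed $1$ when no further jobs arrive. The minimum is attained (Appendix~\ref{app}). Rescaling time shows that the minimum at speed $s$ is $f(x)/s$.

Suppose that a schedule of speed $s$ moves from state $x$ to state $x'$ with no arrival in between, and pays $c$ on the way. Continuing optimally from $x'$ finishes $x$ at cost $c+f(x')/s$. Hence
\begin{equation}\label{eq:move}
f(x)-f(x')\le s\,c ,
\end{equation}
with equality exactly when the move is the beginning of an optimal residual schedule. Thus lowering $f$ as fast as possible is the same as following an optimal residual schedule. By \emph{gradient descent} we mean any algorithm that does this from each arrival to the next, and after the last one. Ties may be broken arbitrarily.

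As in \cite{CIP25}, each job $j$ has a \emph{copy} $j'$ with the same arrival time, size, and weight. The set $\cP$ extends to the copies $J'$ and is invariant under exchanging any $j$ with $j'$. We keep the names $\cP$ and $f$ for the enlarged job set.

\begin{definition}
The residual optimum is \emph{discrete-supermodular} if, for every size vector $x$, the set function $S\mapsto f(x\odot\one_S)$ on $J\cup J'$ is supermodular. That is, the increase of $f$ caused by a new job does not go down when further jobs are present.
\end{definition}

This is the hypothesis as it is used in \cite{CIP25}, whose Lemma 4.4 applies it to sets containing both copies of a job. Copies play no role in the other two theorems.

\begin{theorem}[Supermodular Residual Optimum]\label{thm:main}
If the integral residual optimum is discrete-supermodular, then for every $\eps>0$, GD is $(1+\eps)$-speed $(1+2/\eps)$-competitive for integral weighted flow time.
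\end{theorem}

\subsection{Gradient Descent under Substitutes}

For the fractional objective, the residual optimum is the value of the time-indexed program
\begin{equation}\label{eq:lp}
f(x)=\min\Big\{\int_0^\infty\tau\,\rho\cdot z(\tau)\dd\tau\ :\ z(\tau)\in\cP,\ \int_0^\infty z(\tau)\dd\tau=x\Big\}.
\end{equation}

\begin{theorem}[Processing Rate View]\label{thm:rate}
Suppose that for every $c\in\R_+^J$, the valuation $v_c(x)=\max\{c\cdot z: z\in\cP,\ z\le x\}$, on a box containing $\cP$, is LS. Then for every $\eps>0$, GD on \eqref{eq:lp} is $(1+\eps)$-speed $(1+1/\eps)$-competitive for fractional weighted flow time. Consequently, for $\eps\le1$, there is a $(1+\eps)$-speed $O(1/\eps^2)$-competitive algorithm for integral weighted flow time.
\end{theorem}

In the \emph{resource view} there is one unit of each of $D$ divisible resources. Job $j$ runs at rate $u_j(y_j)$ when given the bundle $y_j\in[0,1]^D$, where $u_j\ge0$ is a concave valuation with $u_j(0)=0$. Shrinking a bundle realizes any smaller rate, so the feasible rates are
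\[
\cP=\Big\{z\ge0\ :\ z_j\le u_j(y_j)\text{ for all $j$, for some bundles with }\textstyle\sum_j y_j\le\one\Big\}.
\]

\begin{theorem}[Resource View]\label{thm:resource}
If every $u_j$ is LS and scale-monotone, then the conclusions of Theorem~\ref{thm:rate} hold.
\end{theorem}

The version in \cite{CIP25} also assumes strict concavity, strict monotonicity, and that lower prices lead to a bundle of at least the same value.

\section{Proofs of the Main Theorems}\label{sec:proofs}

Throughout, $A$ is the schedule of GD at speed $s=1+\eps$, and $O$ is any schedule of speed $1$ with finite cost.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

Given a schedule $\sigma$, let $x^j$ be its state just before job $j$ is inserted. The \emph{charge} of $j$ is
\[
\Delta_j(\sigma)=f(x^j+p_je_j)-f(x^j).
\]

\begin{lemma}\label{lem:main}
For either objective, every schedule $\sigma$ satisfies $\sum_j\Delta_j(\sigma)\le\mathrm{speed}(\sigma)\cdot\cost(\sigma)$. Equality holds for GD.
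\end{lemma}

\begin{proof}
Put $r_{n+1}=\infty$ and $x^{n+1}=0=x^1$. Between $r_j$ and $r_{j+1}$, the schedule moves from $x^j+p_je_j$ to $x^{j+1}$. Sum \eqref{eq:move} over these $n$ moves. The left sides add up to $\sum_j\Delta_j(\sigma)$, and the right sides to speed times cost. For GD, each move satisfies \eqref{eq:move} with equality.
\end{proof}

Let $B$ run $A$ on the jobs and $O$ on their copies. Its cost is $\cost(A)+\cost(O)$, and its speed is $s+1$ because $s\cP+\cP=(s+1)\cP$.

Insert each $j'$ right after $j$. When either of them is inserted, the state of $B$ consists of the state of $A$ just before $j$, together with some further jobs. By supermodularity, both charges are at least $\Delta_j(A)$. Applying Lemma~\ref{lem:main} to $A$ and to $B$ gives
\[
2s\,\cost(A)=2\sum_j\Delta_j(A)\le\sum_j\big(\Delta_j(B)+\Delta_{j'}(B)\big)\le(s+1)\big(\cost(A)+\cost(O)\big).
\]
Hence $\cost(A)\le\frac{s+1}{s-1}\cost(O)=(1+2/\eps)\cost(O)$. \qed

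\subsection{Proof of Theorem~\ref{thm:rate}}\label{sec:proof2}

From now on, costs are fractional. Let $h(a)=\max_{z\in\cP}a\cdot z$, for $a\in\R^J$, be the support function of $\cP$.

For $q\ge0$ we have $\max_x\{v_c(x)-q\cdot x\}=h(c-q)$, since it never helps to buy more than the vector $z$ that is used. By Lemma~\ref{lem:profit}, $h$ is submodular on $\{a:a\le c\}$. As $c$ can be arbitrarily large, $h$ is submodular on $\R^J$. The rest of the proof uses only this fact.

\begin{lemma}\label{lem:super}
The function $f$ in \eqref{eq:lp} is convex. If $h$ is submodular, then $f$ is supermodular on $\R_+^J$.
\end{lemma}

\begin{proof}
Averaging schedules shows that $f$ is convex, and it is nondecreasing because $\cP$ is downward-closed. So $f(x^+)$ is a finite convex function on $\R^J$, and $f$ has a subgradient at every point of $\R_+^J$. Its conjugate is
\[
H(q):=\sup_{x\ge0}\{q\cdot x-f(x)\}
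=\sup_{z(\cdot)}\int_0^\infty(q-\tau\rho)\cdot z(\tau)\dd\tau
=\int_0^\infty h(q-\tau\rho)\dd\tau .
\]
The last equality holds because $z(\tau)\in\cP$ can be chosen separately at each time. (The last integrand vanishes for large $\tau$, and step functions $z$ approach the bound.) As an integral of translates of $h$, the function $H$ is submodular.

Let $q$ and $q'$ be subgradients of $f$ at $x$ and $x'$. Then
\begin{align*}
f(x)+f(x')&=q\cdot x+q'\cdot x'-H(q)-H(q')\\
&\le(q\vee q')\cdot(x\vee x')+(q\wedge q')\cdot(x\wedge x')-H(q\vee q')-H(q\wedge q')\\
&\le f(x\vee x')+f(x\wedge x').
\end{align*}
The first inequality uses the rearrangement inequality in each coordinate and the submodularity of $H$. The second uses the definition of $H$.
\end{proof}

We now argue as in Section~\ref{sec:proof1}. Fix $\theta>0$, and let $B$ be the schedule whose rates are those of $A$ plus $\theta$ times those of $O$. It schedules the instance with sizes $(1+\theta)p_j$ and densities $\rho_j$, which has the same $f$. Its speed is $s+\theta$ and its cost is $\cost(A)+\theta\,\cost(O)$.

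Let $x$ and $y$ be the states of $A$ and $O$ just before $j$ is inserted, so that $x_j=y_j=0$. Supermodularity and then convexity give
\begin{align*}
\Delta_j(B)&=f\big(x+\theta y+(1+\theta)p_je_j\big)-f(x+\theta y)\\
&\ge f\big(x+(1+\theta)p_je_j\big)-f(x)\ \ge\ (1+\theta)\Delta_j(A).
\end{align*}
Applying Lemma~\ref{lem:main} to $A$ and to $B$, we obtain
\[
(1+\theta)s\,\cost(A)\le(s+\theta)\big(\cost(A)+\theta\,\cost(O)\big),
\]
that is, $(s-1)\cost(A)\le(s+\theta)\cost(O)$. Letting $\theta\to0$ gives the ratio $s/(s-1)=1+1/\eps$.

Lemma~\ref{lem:convert} then gives a $(1+\eps)^2$-speed $(1+1/\eps)^2$-competitive algorithm for the integral objective. Replacing $\eps$ by $\eps/3$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:resource}}

By Section~\ref{sec:proof2}, it suffices to show that $h$ is submodular. Here $h(a)$ is the maximum of $\sum_j a_j^+u_j(y_j)$ over bundles with $\sum_j y_j\le\one$. This is a concave program, and $y=0$ satisfies the supply constraints strictly. Lagrangian duality therefore gives
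\[
h(a)=\min_{b\in\R_+^D}L(a,b),\qquad L(a,b):=\one\cdot b+\sum_j\pi_{u_j}(a_j^+,b).
\]
The map $a_j\mapsto a_j^+$ preserves maxima and minima, so $L$ is submodular in $(a,b)$ by Lemma~\ref{lem:profit}. If $b$ and $b'$ attain the minimum for $a$ and $a'$, then
\begin{align*}
h(a)+h(a')=L(a,b)+L(a',b')&\ge L(a\vee a',b\vee b')+L(a\wedge a',b\wedge b')\\
&\ge h(a\vee a')+h(a\wedge a'). \tag*{\qed}
\end{align*}

\appendix
\section{Deferred Proofs}\label{app}

\paragraph{Proof of Lemma~\ref{lem:convert}.}
Simulate the fractional algorithm, and process each unfinished job at $1+\eps$ times its simulated rate. This is feasible at speed $(1+\eps)s$ because $\cP$ is downward-closed. While $j$ is unfinished, its simulated remaining size $x_j$ exceeds $\eps p_j/(1+\eps)$, so $w_j\le(1+1/\eps)\rho_jx_j$. The integral cost is thus at most $1+1/\eps$ times the simulated fractional cost. Finally, the fractional optimum is at most the integral optimum. \qed

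\paragraph{Optimal residual schedules exist.}
For the integral objective, fix one of the finitely many completion orders. By convexity of $\cP$, the rates may be taken constant between consecutive completions. Choosing these rates and the interval lengths is a continuous minimization problem with compact sublevel sets.

For \eqref{eq:lp}, take a weak-$*$ limit point in $L^\infty$ of a minimizing sequence. It has values in $\cP$, since $\cP$ is closed and convex. Along the sequence, the work done after time $T$ is uniformly $O(1/T)$, because the costs are bounded. So the limit processes exactly $x$. Its cost on every interval $[0,T]$ is at most $f(x)$, and hence it is optimal. \qed

\end{document}
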